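\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\sm}{\setminus}
\newcommand{\se}{\subseteq}
\newcommand{\ct}{^\complement}
\newcommand{\fin}{^{\mathrm{fin}}}
\newcommand{\cofin}{^{\mathrm{cofin}}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{\scshape Psi-matroids beyond graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Answering questions of Bowler and Carmesin, we prove that every tame matroid lying between a twinned pair of matroids is a $\Psi$-matroid: it is determined by the set $\Psi$ of ends that its circuits use. For a connected pair, every Borel set of ends occurs. No graph, tree decomposition or representation is assumed.

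We also show that a general tame matroid is not determined by its finite minors and the ends it uses. The example disproves the conjecture of Bruhn and Wollan that Tutte's linking theorem holds for all infinite matroids, and shows that matroid intersection fails for countable tame binary matroids.
\end{abstract}

\section{Introduction}

A locally finite graph $G$ carries many cycle matroids. The one with the fewest circuits is the finite cycle matroid $M_{FC}(G)$. The one with the most is the topological cycle matroid $M_C(G)$, whose circuits may pass through the ends of $G$. In between lie the {\em $\Psi$-matroids}, whose circuits may pass through just the ends in a given set $\Psi$. These exist whenever $\Psi$ is Borel~\cite{BC:games}. They are all {\em tame}, meaning that no circuit meets a cocircuit infinitely often. Bowler and Carmesin~\cite{BC:ubiquity} proved the converse: if the circuits of a tame matroid are topological circles of $G$ and its cocircuits are bonds of $G$, then it is a $\Psi$-matroid.

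They also proposed a setting for this problem in which there is no graph. The {\em finitarisation} $M\fin$ of a matroid $M$ has the finite circuits of $M$ as its circuits, and the {\em cofinitarisation} $M\cofin$ is defined dually. Matroids $M_f$ and $M_c$ are {\em twinned} if $M_f=M_c\fin$ and $M_c=M_f\cofin$. A matroid {\em lies between} them if its circuits are circuits of $M_c$ and its cocircuits are cocircuits of $M_f$.

\begin{que}[{\cite[Open Question 6.1]{BC:ubiquity}}]\label{que}
Which tame matroids lie between a twinned pair, and how are they ordered?
\end{que}

Apart from graphs, the answer was known for nice trees of finite matroids glued by 2-sums~\cite{BC:ubiquity}; for 2-sums, Bowler, Carmesin and Postle~\cite{BCP} have also treated matroids that are not tame. For nice trees of finite representable matroids with larger overlaps, it is conjectured in~\cite[\S6]{BC:ubiquity} that each tame matroid in between is given by a set of ends of the tree. This needs a correction, because a tree can have too few ends.

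\begin{eg}
Let $G$ be the graph of~\cite[Example 1.2]{BC:ubiquity}, which is glued together from a ray of copies of $K_4$. Replace the matroid at each node of the ray by the direct sum of two copies of itself. The ray has one end, and the two sets of ends give $M_{FC}(G)\oplus M_{FC}(G)$ and $M_C(G)\oplus M_C(G)$. The tame matroid $M_{FC}(G)\oplus M_C(G)$ lies strictly between them.
\end{eg}

We therefore use the ends of the matroid itself. An {\em end} of a matroid $M$ is a consistent choice of an infinite side for each separation of finite order; see Section~\ref{prelims}. We call $M$ {\em locally finite} if it has a base whose fundamental circuits and cocircuits are all finite. The twinned pairs turn out to be exactly the pairs $(M\fin,M\cofin)$ with $M$ locally finite. For such an $M$, an {\em $M$-matroid} is a matroid with the same ground set, finite circuits and finite cocircuits as $M$. Every matroid between $M\fin$ and $M\cofin$ is an $M$-matroid.

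Given a set $\Psi$ of ends, consider the circuits of $M\cofin$ that have only ends from $\Psi$ in their closure, and the cocircuits of $M\fin$ that have no such end in their closure. If these are the circuits and cocircuits of a matroid, we call it the {\em $\Psi$-matroid} $M_\Psi$.

\begin{thm}\label{main}
For every locally finite matroid $M$, a matroid is a tame $M$-matroid if and only if it is of the form $M_\Psi$.
\end{thm}

This contains the theorem for locally finite graphs, and extends it to finitely separable graphs (Remark~\ref{graphs}). The next result completes the answer to Question~\ref{que}. Since all $M$-matroids have the same components, it is enough to treat connected $M$.

\begin{thm}\label{exist}
Let $M$ be an infinite connected locally finite matroid.
\begin{enumerate}
\item $M_\Psi$ exists if and only if the games defined in Section~\ref{sec:exist} are all determined. In particular, it exists for every Borel set $\Psi$.
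\item If $M_\Psi$ and $M_{\Psi'}$ exist, then every circuit of $M_\Psi$ is a circuit of $M_{\Psi'}$ if and only if $\Psi\se\Psi'$.
\end{enumerate}
\end{thm}

So if $M$ has countably many ends, the tame $M$-matroids form the Boolean lattice of all sets of ends. The link with determinacy is due to Bowler and Carmesin~\cite{BC:games,BC:trees}. Beyond 2-sums their constructions need a representation over a field, and Theorem~\ref{exist} does not.

It is also asked in~\cite[\S6]{BC:ubiquity} whether a tame matroid between $M_f$ and $M_c$ can have a finite minor that $M_f$ lacks, and in particular whether it must be binary if they are. Here a tame matroid is {\em binary} if it has no $U_{2,4}$-minor.

\begin{cor}\label{minors}
If $M$ is locally finite, then all tame $M$-matroids have the same minors on each finite subset of the ground set. In particular, if one of them is binary then all are.
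\end{cor}

It is natural to hope that local finiteness can be dropped altogether. Every tame matroid can be rebuilt from its decomposition along 2-separations and a set of ends~\cite{BC:ubiquity}, so might every tame matroid be determined by its finite minors and the ends it uses? The heart of Theorem~\ref{main} is that no end is in the closure of both a circuit and a cocircuit. Whether this holds in all tame matroids is asked, in other words, in~\cite[Problem 5.4]{problems}. The answer to both questions is no, even if we keep half of local finiteness.

\begin{thm}\label{counter}
There are $2^{\aleph_0}$ distinct tame binary matroids on a common countable ground set which have the same minors on each finite subset. Each has exactly one end, and this end is in the closure of both a circuit and a cocircuit. Each has a base whose fundamental cocircuits all have size $4$.
\end{thm}

These matroids settle two further problems. Bruhn and Wollan~\cite{BW} extended the connectivity function $\kappa$ to infinite matroids. They proved Tutte's linking theorem for finitary and for cofinitary matroids $N$: for disjoint sets $X$ and $Y$, some minor $N'$ on $X\cup Y$ has $\kappa_{N'}(X)=\min\{\kappa_N(Z)\mid X\se Z\se E\sm Y\}$. They conjectured that this holds for all matroids. Next, matroids $M_1$ and $M_2$ on a common ground set {\em satisfy intersection} if they have a common independent set $J_1\dot\cup J_2$ such that $\cl_{M_1}(J_1)\cup\cl_{M_2}(J_2)$ is the whole ground set. Jo\'o~\cite{Joo} proved that countable finitary matroids do. A recent counterexample for general matroids~\cite{OpenAI} consists of direct sums of uniform matroids of infinite rank and corank, which are neither tame nor binary.

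\begin{thm}\label{linking}
Tutte's linking theorem fails for a countable tame binary matroid. There are two tame binary matroids on a common countable ground set that do not satisfy intersection.
\end{thm}

After the preliminaries in Section~\ref{prelims}, we set up locally finite matroids in Section~\ref{sec:locfin}. Theorem~\ref{main} and Corollary~\ref{minors} are proved in Section~\ref{sec:main}, Theorem~\ref{exist} in Section~\ref{sec:exist}, and Theorems~\ref{counter} and~\ref{linking} in Section~\ref{sec:counter}. Section~\ref{outlook} collects some open questions.

\section{Preliminaries}\label{prelims}

We follow~\cite{Diestel} for graphs and~\cite{axioms,Oxley} for matroids. The ground set is always called $E$, and `almost all' means all but finitely many.

\subsection{Infinite matroids}

The set $\Ccal$ of circuits and the set $\Dcal$ of cocircuits of any matroid have the following properties~\cite{BC:games}.
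\begin{itemize}
\item[(O1)] No member of $\Ccal$ meets a member of $\Dcal$ in exactly one element.
\item[(O2)] For each partition $E=P\dot\cup Q\dot\cup\{e\}$ there is some $o\in\Ccal$ with $e\in o\se P+e$ or some $b\in\Dcal$ with $e\in b\se Q+e$.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.4]{BC:games}}]\label{axioms}
Let $E$ be countable, and let $\Ccal$ and $\Dcal$ be sets of subsets of $E$ satisfying (O1) and (O2), such that $o\cap b$ is finite for all $o\in\Ccal$ and $b\in\Dcal$. Then the minimal nonempty members of $\Ccal$ and $\Dcal$ are the circuits and cocircuits of a matroid.
\end{thm}

Unions of circuits are called {\em scrawls}, and unions of cocircuits {\em coscrawls}. We use the following facts and their duals without comment~\cite[Lemmas 2.3 and 2.4]{BC:ubiquity}. A set is a scrawl if and only if it meets no cocircuit just once. Every circuit of $M/P\backslash Q$ has the form $o\sm P$ for a circuit $o$ of $M$ avoiding $Q$. Consequently every set of this form is a scrawl of $M/P\backslash Q$.

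\begin{lem}[{\cite[Lemma 2.5]{BC:ubiquity}}]\label{determine}
Suppose that $\Ccal$ and $\Dcal$ satisfy (O1), that every circuit of a matroid $M$ is a union of members of $\Ccal$, and that every cocircuit is a union of members of $\Dcal$. Then the circuits and cocircuits of $M$ are the minimal nonempty members of $\Ccal$ and $\Dcal$.
\end{lem}

In particular, $M=M'$ if the circuits of $M$ are scrawls of $M'$ and the cocircuits of $M$ are coscrawls of $M'$.

A set is {\em nearly independent} if it has an independent cofinite subset. This property survives adding an element to the set, and deleting or contracting an element of the matroid.

\begin{lem}\label{nearly}
Any family of circuits included in a nearly independent set $X$ has a finite subfamily with the same union.
\end{lem}

\begin{proof}
Their complements in $X$ are flats of $(M|X)^*$, which has finite rank.
\end{proof}

\subsection{Connectivity and ends}

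Let $E=X\dot\cup Y$. Choose bases $s_X$ of $M|X$ and $s_Y$ of $M|Y$, and a base $s\se s_X\cup s_Y$ of $M$. The {\em order} of $X$ is
\[
\kappa_M(X)=|(s_X\cup s_Y)\sm s|\in\mathbb{N}\cup\{\infty\}.
\]
By~\cite{BW}, it does not depend on these choices, and it is submodular and invariant under duality. Moreover, being equal or in a common circuit is an equivalence relation. Its classes are the {\em components} of $M$, and their unions are the sets of order $0$.

By submodularity, the sets of finite order form a Boolean algebra, which contains all finite sets.

\begin{dfn}
An {\em end} of $M$ is an ultrafilter of this algebra that contains no finite set. The set $\Omega(M)$ of ends carries the topology with basic open sets $\{\omega\mid X\in\omega\}$. An end $\omega$ is {\em in the closure} of $A\se E$ if $A$ meets every member of $\omega$. We write $\partial A$ for the set of these ends.
\end{dfn}

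Note that $\partial(A\cup A')=\partial A\cup\partial A'$, and that $\partial A=\emptyset$ for finite $A$.

\begin{lem}\label{separate}
If $\partial A\cap\partial A'=\emptyset$, then $A\cap A'$ is finite and there is a set $X\supseteq A$ of finite order with $X\cap A'=A\cap A'$.
\end{lem}

\begin{proof}
The sets of finite order including almost all of $A$ form a filter, and so do those including almost all of $A'$. An ultrafilter extending both would be an end in $\partial A\cap\partial A'$. So some member of the first filter is disjoint from some member of the second. Then $A\cap A'$ is finite, and a finite change to the first set gives $X$.
\end{proof}

Let $s$ be a base, with fundamental circuits $o_e$ for $e\notin s$ and fundamental cocircuits $b_f$ for $f\in s$. The {\em fundamental graph} $H_s$ is the bipartite graph on $E$ in which $e$ is joined to $f$ if $f\in o_e$. This is equivalent to $e\in b_f$, and to $o_e\cap b_f=\{e,f\}$.

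\begin{lem}\label{order}
Let $E=X\dot\cup Y$. Then $\kappa_M(X)$ is at most the number of $X$--$Y$ edges of $H_s$, and at least the size of any induced matching of $H_s$ consisting of such edges.
\end{lem}

\begin{proof}
Choose $s_X\supseteq s\cap X$ and $s_Y\supseteq s\cap Y$. An element of $s_X\sm s$ is not spanned by $s\cap X$, so it has a neighbour in $Y$. The same holds with $X$ and $Y$ exchanged, which gives the upper bound.

Given an induced matching, let $I$ be the set of its vertices in $X\sm s$. If $e\in I$ is matched to $f$, then $b_f$ meets $(s\cap X)\cup I$ only in $e$. So this set is independent, and we may choose $s_X$ to include it. Doing the same for $Y$ gives the lower bound.
\end{proof}

\section{Locally finite matroids}\label{sec:locfin}

Recall that a matroid is locally finite if $H_s$ is locally finite for some base $s$. In this section we relate such matroids to twinned pairs and establish the basic properties of their $\Psi$-circuits.

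\begin{dfn}
A set $Z\se E$ is {\em finitely witnessed} if for every $e\notin Z$ there is a finite circuit $o$ with $e\in o\se Z+e$ or a finite cocircuit $b$ with $e\in b\se E\sm Z$.
\end{dfn}

\begin{lem}\label{basic}
Let $s$ be a base of $M$ such that $H_s$ is locally finite.
\begin{enumerate}
\item A set has finite order if and only if just finitely many edges of $H_s$ leave it.
\item Every set of finite order is finitely witnessed.
\item $M$, $M\fin$ and $H_s$ have the same components.
\end{enumerate}
\end{lem}

\begin{proof}
Every infinite set of edges of a locally finite graph includes an infinite induced matching, so (1) follows from Lemma~\ref{order}.

For (2), let $Z$ have finite order and let $e\notin Z$. By (O2) and duality we may assume that $Z$ spans $e$. The set $Z_0$ of elements of $Z\sm s$ with a neighbour outside $Z$ is finite, and the other elements of $Z\sm s$ are spanned by $Z\cap s$. So there is a circuit $o$ with $e\in o\se (Z\cap s)\cup Z_0+e$. For $f\in o\cap s$ the cocircuit $b_f$ meets $o$ a second time, so $f$ has a neighbour in $Z_0+e$. Hence $o$ is finite.

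For (3), each component of $H_s$ has order $0$ by Lemma~\ref{order}, and any two adjacent vertices of $H_s$ lie in a common finite circuit.
\end{proof}

The construction of the base in the next proof is modelled on that in~\cite{BC:games}.

\begin{prop}\label{twinned}
The following are equivalent for a matroid $M$.
\begin{enumerate}
\item $M$ is locally finite.
\item All finite and all cofinite sets are finitely witnessed.
\item $M\fin$ and $M\cofin$ are twinned.
\end{enumerate}
Moreover, if $N$ lies between a twinned pair $(M_f,M_c)$, then $N\fin=M_f$ and $N\cofin=M_c$.
\end{prop}

\begin{proof}
Lemma~\ref{basic} shows that (1) implies (2). Statement (3) says that $M$, $M\fin$ and $M\cofin$ have the same finite circuits and the same finite cocircuits. It implies (2): apply (O2) in $M\cofin$ if $Z$ is finite and in $M\fin$ if $Z$ is cofinite.

Now assume (2). Each finite cocircuit of $M$ is a coscrawl of $M\fin$. Each finite cocircuit $b$ of $M\fin$ includes a cocircuit of $M$, by (2) for $Z=E\sm b$. So the two matroids have the same finite cocircuits. Together with the dual statement, this gives (3).

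To deduce (1), we first show that each component $K$ of $M\fin$ is countable. By (2), for every finite independent set $I$ and every $x\in I$ there is a finite cocircuit meeting $I$ just in $x$. Starting from an element of $K$, we build a countable set $K'$ which includes such a cocircuit for all $x\in I\se K'$. If a finite circuit $o$ met both $K'$ and its complement, then a cocircuit chosen for $I=o\cap K'$ would meet $o$ just once. So $K\se K'$.

By (3), each finite circuit or cocircuit of $M$ that meets $K$ is included in $K$. We run through an enumeration of $K$, maintaining disjoint finite sets $P,Q\se K$, initially empty, with $P$ independent and $Q$ coindependent. Let $x$ be the next element. If $x\notin P\cup Q$, then by (O1) we can add it to one of the two sets. If now $x\in Q$, then by (2) some finite circuit $o$ meets $Q$ just in $x$, and we enlarge $P$ to a maximal independent subset of $P\cup(o-x)$. If $x\in P$, we enlarge $Q$ in the dual way. Let $s$ be the union of all the sets $P$, over all components. Each $x\notin s$ lies in a finite circuit included in $s+x$, and each $x\in s$ lies in a finite cocircuit avoiding $s-x$. So $s$ is a base and $H_s$ is locally finite.

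Finally, let $N$ lie between $M_f$ and $M_c$. Its finite circuits are circuits of $M_c\fin=M_f$. Each circuit of $M_f$ is a scrawl of $N$, as it meets no cocircuit of $N$ just once. So $N\fin=M_f$, and dually $N\cofin=M_c$.
\end{proof}

Now fix $M$ and a base $s$ with $H_s$ locally finite, and write $M_f=M\fin$ and $M_c=M\cofin$. Both are $M$-matroids. Every $M$-matroid has the circuits $o_e$ and the cocircuits $b_f$, so it has $s$ as a base, with the same fundamental graph. Lemma~\ref{basic} gives the following.

\begin{cor}\label{same}
All $M$-matroids are locally finite, and they have the same components, sets of finite order and ends. A set of finite order spans the same elements in each of them.\qed
\end{cor}

\begin{dfn}
Let $\Psi\se\Omega(M)$. A {\em $\Psi$-circuit} is a circuit $o$ of $M_c$ with $\partial o\se\Psi$. A {\em $\Psi\ct$-cocircuit} is a cocircuit $b$ of $M_f$ with $\partial b\cap\Psi=\emptyset$.
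\end{dfn}

\begin{lem}\label{orth}
If $o$ is a $\Psi$-circuit and $b$ is a $\Psi\ct$-cocircuit, then $|o\cap b|$ is finite and not $1$.
\end{lem}

\begin{proof}
By Lemma~\ref{separate}, $o\cap b$ is finite and equals $X\cap b$ for some $X\supseteq o$ of finite order. If $o\cap b=\{e\}$, then $X-e$ spans $e$ in $M_c$ but not in $M_f$, contrary to Corollary~\ref{same}.
\end{proof}

Suppose that $M$ is connected. Then $H_s-F$ has finitely many components for every finite $F\se E$. Up to finite changes, the sets of finite order are the unions of components of these graphs. So $\Omega(M)$ is the usual end space of the graph $H_s$.

\begin{lem}\label{used}
If $M$ is connected, then for every end $\omega$ there is a circuit $o$ of $M_c$ with $\partial o=\{\omega\}$.
\end{lem}

\begin{proof}
Take a ray of $H_s$ in $\omega$ that starts outside $s$. By always moving to the last neighbour on this ray, we obtain an induced ray $e_0f_0e_1f_1\ldots$ in $\omega$, with $e_i\notin s$. Let $Z$ consist of $e_1,e_2,\ldots$ and all neighbours of $e_0,e_1,\ldots$ that are not on the induced ray. Then $\partial Z=\{\omega\}$.

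We have $o_{e_0}\sm Z=\{e_0,f_0\}$ and $o_{e_i}\sm Z=\{f_{i-1},f_i\}$ for $i\geq 1$. So a cocircuit through $e_0$ avoiding $Z$ would contain every $f_i$, which is impossible in $M_c$. By (O2), $M_c$ has a circuit $o$ with $e_0\in o\se Z+e_0$. It contains every $e_i$, because $b_{f_i}\cap(Z+e_0)=\{e_i,e_{i+1}\}$.
\end{proof}

\begin{rem}\label{graphs}
Let $G$ be a 2-connected graph which is {\em finitely separable}, that is, any two vertices are separated by a finite set of edges. Then $M=M_{FC}(G)$ is twinned with $M_C(G)$~\cite[\S6]{BC:ubiquity}. If $X$ has finite order, let $W\se s$ be a finite set covering the edges of $H_s$ that leave $X$. As $M/W$ has fundamental graph $H_s-W$, the graph $G/W$ has finitely many blocks, and $X\sm W$ is a union of some of them. So only finitely many vertices of $G$ are incident with both $X$ and $E\sm X$. Conversely, every set with this property has finite order. Since deleting finitely many vertices from $G$ leaves finitely many components, the ends of $M$ are the ends of $G$. Thus Theorem~\ref{main}, applied to each block, includes~\cite[Theorem 1.3]{BC:ubiquity}.
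\end{rem}

\section{Tame $M$-matroids are $\Psi$-matroids}\label{sec:main}

As in~\cite{BC:ubiquity}, the classification reduces to a statement about a single end.

\begin{thm}\label{noshare}
If $o$ is a circuit and $b$ is a cocircuit of a tame locally finite matroid $N$, then $\partial o\cap\partial b=\emptyset$.
\end{thm}

The proof for graphs reroutes circuits along paths. In place of that, we show that a common end would let us attach one element alternately to $o$ and to $b$, by contracting and deleting finitely many elements at a time. In a tame matroid this cannot go on forever.

\begin{lem}\label{alternate}
Let $o$ be a circuit and $b$ a cocircuit of a tame matroid $N$, and let $e$ be an element of $N_0=N/(o\cap b)$. There is no sequence $N_0,N_1,N_2,\ldots$, each a minor of the one before, such that $o+e$ includes a circuit of $N_n$ through $e$ for all odd $n$, and $b+e$ includes a cocircuit of $N_n$ through $e$ for all even $n>0$.
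\end{lem}

\begin{proof}
Suppose there is, and write $N_n=N/P_n\backslash Q_n$ with $o\cap b=P_0\se P_1\se\cdots$ and $Q_0\se Q_1\se\cdots$. Let $L$ be the set of elements other than $e$ that are never removed, and put
\[
P=(L\cap o)\cup\bigcup_n P_n,\qquad Q=(L\sm o)\cup\bigcup_n Q_n.
\]
Then $P\cap b\se\bigcup_nP_n$ and $Q\cap o\se\bigcup_nQ_n$.

Suppose that $N$ has a circuit $o'$ with $e\in o'\se P+e$. As $o'\cap b$ is finite, it is included in $P_n+e$ for some even $n>0$. Then $o'\sm P_n$ is a scrawl of $N_n$ meeting $b+e$ only in $e$, contrary to (O1). Similarly, if $N$ has a cocircuit $b'$ with $e\in b'\se Q+e$, then for some odd $n$ the coscrawl $b'\sm Q_n$ of $N_n$ meets $o+e$ only in $e$. So (O2) fails in $N$, a contradiction.
\end{proof}

We call a minor of $N$ {\em large} if its ground set is cofinite in $E$. Ends and the operator $\partial$ always refer to $N$.

\begin{lem}\label{large}
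Let $N'$ be a large minor of a locally finite matroid $N$. Then $N'$ is locally finite, and each of its components has finite order in $N$.
\end{lem}

\begin{proof}
Write $N'=N/P\backslash Q$. If $Z$ is finite or cofinite in $E(N')$, then $Z\cup P$ is finitely witnessed in $N$, and so $Z$ is finitely witnessed in $N'$. Hence $N'$ is locally finite by Proposition~\ref{twinned}.

Let $H_s$ be a locally finite fundamental graph of $N$. For almost all of its edges $ef$, both $o_e$ and $b_f$ avoid $P\cup Q$. Then $o_e$ includes a circuit of $N'$ through $e$, and this circuit must also meet the coscrawl $b_f$ in $f$. So only finitely many edges of $H_s$ leave any component of $N'$.
\end{proof}

\begin{lem}\label{attach}
Let $o$ be a circuit of a locally finite matroid $N$, let $\omega\in\partial o$, and let $N'$ be a large minor of $N$. Then exactly one component $K$ of $N'$ belongs to $\omega$. Every $e\in K$ lies in a circuit $o'$ of $N'$ such that $o'\sm o$ is finite and $\omega\in\partial o'$.
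\end{lem}

\begin{proof}
Call a set $A$ {\em good} if $A\sm o$ is finite and $\omega\in\partial A$. In a large minor, good sets are nearly independent. So Lemma~\ref{nearly} gives:
\begin{equation}\label{star}
\text{if a union of circuits of a large minor is good, then so is one of them.}
\end{equation}

We first show, by induction on the number of elements removed, that every large minor has a good circuit. Let $o'$ be a good circuit of $N'$ and let $x\in E(N')$. The set $o'-x$ is a good scrawl of $N'/x$, so \eqref{star} applies. For $N'\backslash x$ we may assume that $x\in o'$. By Lemmas~\ref{large} and~\ref{basic}(3), $x$ lies in a finite circuit $c$ of $N'$. By circuit elimination, the union of the circuits included in $(o'\cup c)-x$ includes $o'\sm c$. So this union is good, and \eqref{star} applies again.

Now let $o'$ be a good circuit of $N'$ and let $K$ be the component including it. As $E\sm K$ has finite order and misses $o'$, we have $K\in\omega$. No other component belongs to $\omega$, since the components are disjoint. Given $e\in K$, Lemma~\ref{basic}(3) provides a finite circuit $c$ of $N'$ through $e$ that meets $o'$. Then $N'|(o'\cup c)$ is connected, so $o'\cup c$ is a union of circuits through $e$. One of these is good by \eqref{star}.
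\end{proof}

\begin{proof}[Proof of Theorem~\ref{noshare}]
Suppose that $\omega\in\partial o\cap\partial b$. As $N$ is tame, the minor $N_0=N/(o\cap b)$ is large. Pick $e$ in the component of $N_0$ that belongs to $\omega$. We construct large minors $N_1,N_2,\ldots$ in each of which the component of $e$ belongs to $\omega$.

For odd $n$, apply Lemma~\ref{attach} to $N_{n-1}$ and $e$ to obtain a circuit $o'$, and let $N_n$ arise from $N_{n-1}$ by contracting the finite set $o'\sm(o+e)$. Then $o'\cap(o+e)$ is a circuit of $N_n$ through $e$. It has $\omega$ in its closure, so the component of $e$, which has finite order, belongs to $\omega$. For even $n$ we perform the dual step with $b$. The resulting sequence contradicts Lemma~\ref{alternate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $M_\Psi$ exists, then it is tame by Lemma~\ref{orth}. It lies between $M_f$ and $M_c$, so it is an $M$-matroid by Proposition~\ref{twinned}.

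Conversely, let $N$ be a tame $M$-matroid, and let $\Psi$ be the union of the sets $\partial o$ over all circuits $o$ of $N$. A circuit of $N$ meets no finite cocircuit just once, so it is a scrawl of $M_c$, and hence a union of $\Psi$-circuits. Dually, a cocircuit of $N$ is a coscrawl of $M_f$, and by Theorem~\ref{noshare} it is a union of $\Psi\ct$-cocircuits. Lemmas~\ref{orth} and~\ref{determine} now give $N=M_\Psi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{minors}]
Let $N$ be a tame $M$-matroid and let $L=N/P\backslash Q$ have finite ground set $F$. Extend each circuit of $L$ by elements of $P$ to a circuit of $N$, and let $A$ be the union of these finitely many circuits. Define $A'\se Q\cup F$ dually. By Theorem~\ref{noshare} and Lemma~\ref{separate}, some set $P'$ of finite order includes $A\sm F$ and avoids $A'\cup F$. The circuits of $L$ are scrawls of $(N/P')|F$ and its cocircuits are coscrawls of it, so $L=(N/P')|F$. This matroid is determined by the elements spanned by the sets $P'\cup Z$ with $Z\se F$. By Corollary~\ref{same}, it does not change if we replace $N$ by another $M$-matroid.
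\end{proof}

\section{Which sets of ends give matroids}\label{sec:exist}

In this section we prove Theorem~\ref{exist}. Let $M$ be infinite and connected, with $H_s$ locally finite, so that $E$ is countable. Fix $\Psi\se\Omega(M)$. By Theorem~\ref{axioms} and Lemma~\ref{orth}, $M_\Psi$ exists if and only if the $\Psi$-circuits and $\Psi\ct$-cocircuits satisfy (O2). So fix a partition $E=P\dot\cup Q\dot\cup\{e\}$ and an enumeration $e_0,e_1,\ldots$ of $E-e$.

We define a rooted tree $T$. Its root, at level $0$, is $E-e$. For $n\geq1$, its nodes at level $n$ are the vertex sets of the components of $H_s-\{e,e_0,\ldots,e_{n-1}\}$. Nodes at different levels are regarded as different. The children of a node $X$ at level $n$ are the nodes at level $n+1$ included in it; they form a finite partition of $X-e_n$. The rays from the root correspond homeomorphically to the ends of $M$, and an end lies in $\partial A$ if and only if all nodes on its ray meet $A$.

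For a subtree $T'$ containing the root, let $U(T')$ be the set of those $e_n$ that lie in a node of $T'$ at level $n$. Nodes outside $T'$ miss $U(T')$, so every end in $\partial U(T')$ has its ray in $T'$.

In the absence of a representation, we compare subsets of a node by their effect on the rest of the matroid. Throughout this section, $\cl$ and $r$ refer to $M_f$.

\begin{dfn}
For subsets $S$ and $S'$ of a node $X$, we write $S\preceq_X S'$ if $\cl(S\cup A)\sm X\se\cl(S'\cup A)$ for all $A\se E\sm X$. If also $S'\preceq_X S$, the two sets are {\em equivalent}.
\end{dfn}

This is a preorder extending inclusion. We omit the subscript when $X$ is clear. Since $M_f$ is connected, $e$ is neither a loop nor a coloop. So at the root we have $E-e\preceq S$ if and only if $e\in\cl(S)$, and this fails for $S=\emptyset$.

\begin{lem}\label{states}
Let $X$ be a node at level $n$.
\begin{enumerate}
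\item Let $S,S'\se X$. If $S\cap\{e_n\}\se S'$ and $S\cap X'\preceq_{X'}S'\cap X'$ for every child $X'$ of $X$, then $S\preceq_XS'$.
\item There is a finite bound on the length of strictly increasing chains for $\preceq_X$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), replace $S\cap X'$ by $S'\cap X'$ for one child at a time, treating the rest of the set as part of $A$.

For (2), let $W\se s$ be a finite set covering the edges of $H_s$ that leave $X$. The matroid $M_f/W$ has fundamental graph $H_s-W$, so $X\sm W$ has order $0$ in it. For $S\se X$ and finite $A\se E\sm X$, put $d(S,A)=r(A)-r_{M_f/S}(A)$. This is increasing in $A$. If $S$ is finite, then $d(S,A)=r(A)+r(S)-r(A\cup S)\leq2|W|$. As $M_f$ is finitary, the same bound holds for all $S$. Let $d(S)$ be the maximum of $d(S,A)$ over all $A$.

If $S\preceq S'$, then $(M_f/S')|A$ is a quotient of $(M_f/S)|A$ for each finite $A$, so $d(S)\leq d(S')$. If $d(S)=d(S')$, then for all sufficiently large $A$ these two finite matroids have the same rank, and hence are equal~\cite[\S7.3]{Oxley}. Since $M_f$ is finitary, this gives $S'\preceq S$. So $d$ increases strictly along strictly increasing chains.
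\end{proof}

We now define the game for our partition. The players are called Sarah and Colin, as in~\cite{BC:games}. The pattern in which one player proposes a value for every child and the other selects a child is borrowed from Martin~\cite{Blackwell}.

\begin{dfn}
Each round begins with a {\em claim} $(X,S)$, where $X$ is a node, at level $n$ say, and $S\se X$. The first claim is $(E-e,E-e)$. Sarah names a set $S'\se X$ with $S\preceq S'$ and $S'\cap\{e_n\}\se P$. Then Colin names a child $X'$ of $X$ with $S'\cap X'\not\preceq_{X'}\emptyset$, and the next claim is $(X',S'\cap X')$. A player with no legal move loses. An infinite play follows a ray of $T$, and Sarah wins it if and only if the corresponding end is in $\Psi$.
\end{dfn}

\begin{lem}\label{sarah}
Sarah has a winning strategy if and only if there is a $\Psi$-circuit $o$ with $e\in o\se P+e$.
\end{lem}

\begin{proof}
Fix a winning strategy, and let $T'$ be the tree of nodes that can be reached when Sarah follows it. Each $X\in T'$ is reached by just one such play, say with claim $(X,S_X)$. So all ends of $T'$ are in $\Psi$. Put $U=U(T')$ and $Z_n=(P\cap U)\cup\{e_n,e_{n+1},\ldots\}$. Then $S_X\preceq Z_n\cap X$ for every $X\in T'$ at level at most $n$. Indeed, at level $n$ we have $X\se Z_n$, and we can work back to the root by Lemma~\ref{states}(1), since Sarah's set is equivalent to $\emptyset$ in each child outside $T'$. Thus $e\in\cl(Z_n)$ for all $n$, and so no finite cocircuit through $e$ avoids $P\cap U$. By (O2), $M_c$ has a circuit through $e$ included in $(P\cap U)+e$. This is a $\Psi$-circuit.

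Conversely, given $o$, let $Z_n$ be the union of $o-e$ and the nodes at level $n$ that meet $o$. These sets decrease. They have finite order and span $e$ in $M_c$, so $e\in\cl(Z_n)$ by Corollary~\ref{same}. By Lemma~\ref{states}(2), for each node $X$ the sequence of sets $Z_n\cap X$ stabilises up to equivalence. At $X$, let Sarah name $Z_n\cap X$, where $n$ exceeds the level of $X$ and is so large that the sequences for $X$ and its children have stabilised. This is always legal, and it confines Colin to nodes meeting $o$. So every infinite play leads to an end in $\partial o\se\Psi$.
\end{proof}

The other half is harder. Sarah has infinitely many moves, so a ray whose nodes can all be reached against a strategy of Colin need not come from a single play. We shall select finitely many plays at each node by a fixed point argument.

\begin{lem}\label{colin}
Colin has a winning strategy if and only if there is a $\Psi\ct$-cocircuit $b$ with $e\in b\se Q+e$.
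\end{lem}

\begin{proof}
Given $b$, Colin ensures that every claim $(X,S)$ satisfies $S\not\preceq X\sm b$. This holds for the first claim. When Sarah names $S'$, Lemma~\ref{states}(1) gives a child $X'$ with $S'\cap X'\not\preceq X'\sm b$. This child is a legal move and meets $b$. So every infinite play leads to an end in $\partial b$, and Colin wins.

Conversely, fix a winning strategy for Colin. A {\em history at $X$} is a finite play $h$ following this strategy and ending with a claim $(X,S_h)$. A {\em bound} is a function $\mu$ assigning a set $\mu(X,I)\se X$ to each node $X$ and each finite set $I$ of histories at $X$, such that
\begin{itemize}
\item[(a)] $\mu(X,\emptyset)=X$, and $\mu(X,J)\preceq\mu(X,I)$ whenever $I\se J$;
\item[(b)] $S_h\not\preceq\mu(X,I)$ whenever $h\in I$.
\end{itemize}
No claim has $S_h\preceq\emptyset$, so we get a bound $\mu_0$ by setting $\mu_0(X,I)=\emptyset$ for all nonempty $I$.

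Let $\mu$ be a bound, $X$ a node at level $n$, and $I$ a nonempty finite set of histories at $X$. For each child $X'$, consider the finite sets $J$ of histories at $X'$ that extend members of $I$. By Lemma~\ref{states}(2) we can choose one of them, $I_{X'}$, for which $\mu(X',I_{X'})$ is minimal. By minimality and (a), every such $J$ satisfies
\begin{equation}\label{least}
\mu(X',I_{X'})\preceq\mu(X',I_{X'}\cup J)\preceq\mu(X',J).
\end{equation}
Put $\mu^+(X,\emptyset)=X$ and
\[
\mu^+(X,I)=\bigl(X\cap P\cap\{e_n\}\bigr)\cup\bigcup_{X'}\mu(X',I_{X'}).
\]
By \eqref{least} and Lemma~\ref{states}(1), $\mu^+$ satisfies (a), and $\mu\preceq\nu$ implies $\mu^+\preceq\nu^+$, where we compare functions pointwise. Suppose that (b) fails for $\mu^+$, so that $S_h\preceq\mu^+(X,I)$ for some $h\in I$. Then Sarah may name $\mu^+(X,I)$ after $h$. Colin's reply gives a history $h'$ at some child $X'$, with $S_{h'}=\mu(X',I_{X'})$. By \eqref{least} we have $S_{h'}\preceq\mu(X',\{h'\})$, contrary to (b) for $\mu$. Hence $\mu^+$ is a bound.

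Starting from $\mu_0$, we obtain an increasing transfinite sequence of bounds by putting $\mu_{\alpha+1}=\mu_\alpha^+$. Below a limit ordinal the values at each argument stabilise up to equivalence, by Lemma~\ref{states}(2), and we take a stable value. This preserves (a) and (b), each instance of which involves at most two arguments. The sequence cannot increase forever, so there is a bound $\mu$ with $\mu^+\preceq\mu$.

Using this $\mu$, we select finite sets $I_X$ of histories, starting at the root with just the trivial play. Whenever a node has received a nonempty set $I$, each of its children $X'$ receives the set $I_{X'}$ chosen above. Let $T'$ be the tree of nodes that receive nonempty sets. By K\"onig's Infinity Lemma, each ray of $T'$ from the root is followed by an infinite play according to Colin's strategy. So no end of $T'$ is in $\Psi$.

Put $U=U(T')$ and $Z_n=\{e_0,\ldots,e_{n-1}\}\sm(Q\cap U)$. We claim that $Z_n\cap X\preceq\mu(X,I_X)$ for every $X\in T'$ at a level $m\leq n$. For $m=n$ the left side is empty. For $m<n$ we have $Z_n\cap X\cap\{e_m\}\se P$. Moreover, $Z_n\cap X'\preceq\mu(X',I_{X'})$ for each child $X'$: by downward induction if $X'\in T'$, and by (a) otherwise. So $Z_n\cap X\preceq\mu^+(X,I_X)\preceq\mu(X,I_X)$, as claimed.

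At the root, (b) now gives $e\notin\cl(Z_n)$ for all $n$. As $M_f$ is finitary, $e\notin\cl(\bigcup_nZ_n)$. By (O2), $M_f$ has a cocircuit through $e$ included in $(Q\cap U)+e$. This is a $\Psi\ct$-cocircuit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
By Lemmas~\ref{sarah} and~\ref{colin}, (O2) holds for a partition exactly when its game is determined. The map from infinite plays to ends is continuous, so the game is Borel if $\Psi$ is. Borel games with an arbitrary set of moves are determined, by a theorem of Martin; see~\cite[Theorem 20.5]{Kechris}. This proves (1), and (2) follows from Lemma~\ref{used}.
\end{proof}

\section{Tame matroids that are not determined by their ends}\label{sec:counter}

In this section we prove Theorems~\ref{counter} and~\ref{linking}. The fundamental graph of our matroids is a sequence of finite paths, in which every second vertex of each path has a neighbour on all later paths. This is inspired by the layered wheels of Sintiari and Trotignon~\cite{ST}.

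Let $D$ be the set of dyadic rationals in $(0,1)$. The {\em level} of $q\in D$ is the least $n$ such that $2^nq$ is an integer. For each $n$ greater than the level of $q$, we call
\[
t(q,n)=\{q-2^{-n},\,q,\,q+2^{-n}\}\se D
\]
a {\em triple}, with {\em centre} $q$ and {\em level} $n$. Let $R$ be the set of triples and let $E=D\dot\cup R$. A triple {\em straddles} the points of its convex hull. There are only finitely many triples of each level, so for every $\varepsilon>0$ almost all triples have diameter less than $\varepsilon$. A triple that straddles $q\in D$ and has greater level than $q$ must have centre $q$.

Fix a countable set $\Phi$ with $D\se\Phi\se(0,1)$.

\begin{dfn}
A set $y\se D$ is {\em admissible} if its closure $\bar y$ in $\mathbb{R}$ is included in $\Phi$. A set $x\se R$ is {\em sparse} if every point of $\Phi$ has a neighbourhood meeting only finitely many triples in $x$. For any $y\se D$ and any sparse $x$, we put
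\begin{align*}
o(y)&=y\cup\{t\in R\mid |t\cap y|\text{ is odd}\},\\
b(x)&=x\cup\{q\in D\mid q\text{ lies in an odd number of triples in }x\}.
\end{align*}
Let $\Ccal$ consist of the sets $o(y)$ with $y$ admissible, and $\Dcal$ of the sets $b(x)$ with $x$ sparse.
\end{dfn}

The admissible sets form a vector space over $\mathbb{F}_2$ under symmetric difference, and $y\mapsto o(y)$ is linear.

\begin{lem}\label{even}
If $y$ is admissible and $x$ is sparse, then $|o(y)\cap b(x)|$ is finite and even.
\end{lem}

\begin{proof}
As $\bar y$ is a compact subset of $\Phi$, only finitely many triples in $x$ meet $y$. So there are finitely many pairs $(q,t)$ with $t\in x$ and $q\in t\cap y$. The elements of $o(y)\cap b(x)$ are the points and the triples that occur in an odd number of these pairs. The number of such points and the number of such triples both have the parity of the number of pairs.
\end{proof}

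\begin{lem}\label{isolated}
If an admissible set $y$ meets an open interval $I$, then there is some $a\in I$ such that almost all triples straddling $a$ lie in $o(y)$.
\end{lem}

\begin{proof}
The space $\bar y\cap I$ is nonempty, countable and locally compact, so by Baire's theorem it has an isolated point $a$. This point lies in $y$. Almost all triples straddling $a$ have centre $a$ and meet $y$ nowhere else.
\end{proof}

To prove (O2), fix $e\in E$. Call $P\se E-e$ {\em blocked} if there is no admissible $y$ with $e\in o(y)\se P+e$.

\begin{lem}\label{enlarge}
Let $P$ be blocked and let $z\in\Phi$. Then there are a blocked set $P'\supseteq P$ and a neighbourhood of $z$ that meets only finitely many triples outside $P'$.
\end{lem}

\begin{proof}
Let $R_n$ be the set of triples other than $e$ that are included in $(z-1/n,z+1/n)$. It suffices to show that some $P\cup R_n$ is blocked. Suppose not, and choose admissible sets $y_n$ with $e\in o(y_n)\se P\cup R_n+e$. The $R_n$ decrease, so by passing to a subsequence we may assume that the $y_n$ converge pointwise to a set $y_\infty\se D$. Since $\bigcap_nR_n=\emptyset$, we have $e\in o(y_\infty)\se P+e$. The set $y_\infty$ need not be admissible, so we shall paste together pieces of the $y_n$ instead.

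Call $a\in(0,1)$ a {\em cut point} if there is an $m(a)$ such that $t\cap y_n=t\cap y_\infty$ for all $n\geq m(a)$ and all triples $t\notin P$ straddling $a$. We claim that every open interval $I\se(0,1)$ at positive distance from $z$ contains a cut point. Choose $m$ so that no triple in $R_m$ meets $I$. If $y_n$ meets $I$ for some $n\geq m$, then Lemma~\ref{isolated} gives a point $a\in I$ that is straddled by only finitely many triples outside $P$. This is a cut point by pointwise convergence. Otherwise $I$ misses $y_\infty$ and all $y_n$ with $n\geq m$. Then every $a\in I$ is a cut point, because almost all triples straddling $a$ are included in $I$.

So we can choose two monotone sequences of cut points converging to $z$, one from each side. They divide $(0,1)-z$ into half-open intervals, each at positive distance from $z$. For each such interval $J$, choose $n(J)$ so large that no triple in $R_{n(J)}$ meets $J$, and $n(J)\geq m(a)$ for each endpoint $a\neq0,1$ of $J$. Put
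\[
y=(y_\infty\cap\{z\})\cup\bigcup_J\bigl(y_{n(J)}\cap J\bigr).
\]
The intervals accumulate only at $z$, so $y$ is admissible. Clearly $y\se P+e$, and $e\in y$ if $e\in D$.

Now let $t$ be a triple outside $P$. If $t$ is included in some $J$, then $t\cap y=t\cap y_{n(J)}$ and $t\notin R_{n(J)}$. If not, then $t$ straddles an endpoint of each $J$ that it meets, and so $t\cap y=t\cap y_\infty$. In both cases $|t\cap y|$ is odd if and only if $t=e$. Thus $e\in o(y)\se P+e$, although $P$ is blocked.
\end{proof}

\begin{lem}\label{O2}
$\Ccal$ and $\Dcal$ satisfy (O2).
\end{lem}

\begin{proof}
Let $E=P\dot\cup Q\dot\cup\{e\}$, where $P$ is blocked. Applying Lemma~\ref{enlarge} to the points of $\Phi$ in turn, we obtain blocked sets $P\se P_1\se P_2\se\cdots$. Put $Z=E\sm\bigcup_iP_i$. Then $e\in Z\se Q+e$, and $Z\cap R$ is sparse.

If $y\se D$ is finite, then $o(y)\sm P_i$ is finite for large $i$, as $y\se\Phi$. Hence $o(y)\cap Z$ is finite and equals $o(y)\sm P_i$ for large $i$, so it is not $\{e\}$. The sets $o(y)\cap Z$ with $y$ finite therefore form a subspace, not containing $\{e\}$, of the $\mathbb{F}_2$-space of finite subsets of $Z$. Take a linear functional that vanishes on this subspace but not on $\{e\}$. It is given by a set $b$ with $e\in b\se Z$ such that $|b\cap o(\{q\})|$ is even for all $q\in D$. This says that $b=b(x)$ for the sparse set $x=b\cap R$.
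\end{proof}

By Theorem~\ref{axioms}, the minimal nonempty members of $\Ccal$ and $\Dcal$ are the circuits and cocircuits of a tame matroid $N_\Phi$. By Lemma~\ref{even}, all members of $\Ccal$ are scrawls and all members of $\Dcal$ are coscrawls. The same lemma shows that $N_\Phi$ is binary, since a $U_{2,4}$-minor would give a circuit and a cocircuit meeting in three elements. The set $R$ is a base with fundamental circuits $o(\{q\})$, so $H_R$ is the incidence graph of points and triples. In particular, the fundamental circuits are infinite and the fundamental cocircuits have size $4$.

\begin{lem}\label{oneend}
Every set of finite order in $N_\Phi$ is finite or cofinite.
\end{lem}

\begin{proof}
Let $E=X\dot\cup Y$ with $X$ and $Y$ infinite. The points and triples of any one level induce a finite path in $H_R$, and any two of these paths are joined by an edge. So for every $n$, the elements of level at least $n$ induce a connected graph meeting both $X$ and $Y$. Hence $H_R$ has an infinite matching of $X$--$Y$ edges $q_it_i$. Each $t_i$ contains at most two points $q_j$ with $j\neq i$. So the graph that joins $i$ to $j$ whenever $q_j\in t_i$ or $q_i\in t_j$ has at most $2k$ edges on any $k$ vertices, and it has arbitrarily large independent sets. These give induced matchings, so $X$ has infinite order by Lemma~\ref{order}.
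\end{proof}

\begin{lem}\label{sameminors}
The set of minors of $N_\Phi$ on a finite set $F$ does not depend on $\Phi$.
\end{lem}

\begin{proof}
Let $L=N_\Phi/P\backslash Q$ have ground set $F$. Write its finitely many circuits as $o(y_i)\cap F$ and its cocircuits as $b(x_j)\cap F$, where $o(y_i)\se P\cup F$ and $b(x_j)\se Q\cup F$. Let $R'$ consist of the triples in $F$, together with the triples in $\bigcup_jx_j$ that meet $(F\cap D)\cup\bigcup_iy_i$. This is a finite set, as in the proof of Lemma~\ref{even}. Let $D'$ consist of the points in $F$ and the points of the triples in $R'$. Put $y_i'=y_i\cap D'$ and $x_j'=x_j\cap R'$.

The sets $o(y_i')$ and $o(y_i)$ agree on $D'\cup R'$, which includes $F$. The sets $b(x_j')$ and $b(x_j)$ agree on $R'$, on $F$ and on each $y_i$. So the traces on $F$ are unchanged, and $o(y_i')\cap b(x_j')\se o(y_i)\cap b(x_j)\se F$. Let $P'=\bigcup_io(y_i')\sm F$. Being finite, the $y_i'$ are admissible and the $x_j'$ are sparse for any other choice $\Phi'$. So the circuits of $L$ are scrawls of $(N_{\Phi'}/P')|F$ and its cocircuits are coscrawls of it. Thus $L=(N_{\Phi'}/P')|F$.
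\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
By Lemma~\ref{oneend}, $N_\Phi$ has a single end, which is in the closure of every infinite set. In view of Lemma~\ref{sameminors}, it remains to show that the $N_\Phi$ are distinct and have infinite cocircuits.

Given $z\in(0,1)\sm D$, let $q_n$ be the point of level $n$ nearest to $z$. Put $y=\{q_n\mid n\geq1\}$ and $x=\{t(q_n,n+1)\mid n\geq1\}$. As $t(q_n,n+1)\cap y=\{q_n,q_{n+1}\}$, the only point of $y$ in an odd number of triples in $x$ is $q_1$, and no triple in $x$ lies in $o(y)$. If $z\in\Phi'\sm\Phi$, then $o(y)$ is a scrawl of $N_{\Phi'}$ and $b(x)$ is a coscrawl of $N_\Phi$. They meet just in $q_1$, so $N_\Phi\neq N_{\Phi'}$.

For any $z\notin\Phi$, the coscrawl $b(x)$ includes a cocircuit $b(x')$ through $q_1$. Here $x'\se x$, and $b(x')$ contains no other $q_n$. This forces $x'=x$, so the cocircuit is infinite.
\end{proof}

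Now let $N=N_\Phi$. Let $X$ be the set of triples with centre $1/4$, and $Y$ the set of triples with centre $3/4$.

\begin{lem}\label{nolink}
If $N'=N/P\backslash Q$ has ground set $X\cup Y$, then $\kappa_{N'}(X)$ is finite.
\end{lem}

\begin{proof}
Let $V$ be the space of admissible sets $y$ with $o(y)\cap Q=\emptyset$. The triples in $X$ lie to the left of the interval $I=(3/8,5/8)$, and those in $Y$ lie to its right. If some member of $V$ meets $I$, then by Lemma~\ref{isolated} some $a\in I$ is straddled by only finitely many triples in $Q$, and we let $W$ be their union. Otherwise we put $a=1/2$ and let $W$ be the union of the finitely many triples that straddle $a$ but are not included in $I$.

Suppose that $y\in V$ avoids the finite set $W$. In both cases, $y$ meets no triple in $Q$ that straddles $a$. So $y\cap(0,a)$ and $y\cap[a,1)$ lie in $V$. The corresponding members of $\Ccal$ meet $X\cup Y$ in $o(y)\cap X$ and in $o(y)\cap Y$ respectively. Hence these two sets are scrawls of $N'$.

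Take bases $s_X$ of $N'|X$ and $s_Y$ of $N'|Y$, and a base $s\se s_X\cup s_Y$ of $N'$. Suppose that $(s_X\cup s_Y)\sm s$ has more than $|W|$ elements. Each of their fundamental circuits is of the form $o(y_i)\sm P$ with $y_i\in V$. By linear dependence, the sum $y$ of some nonempty finite family of the $y_i$ avoids $W$. Then $o(y)\sm P$ is a sum of distinct fundamental circuits, so it is a nonempty subset of $s_X\cup s_Y$. Thus $s_X$ or $s_Y$ includes a nonempty scrawl, which is impossible. So $\kappa_{N'}(X)\leq|W|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linking}]
By Lemma~\ref{oneend}, every $Z$ with $X\se Z\se E\sm Y$ has infinite order in $N$. So by Lemma~\ref{nolink} the linking theorem fails for $N$.

Now consider the tame binary matroids $M_1=N/X\backslash Y$ and $M_2=N/Y\backslash X$. We follow the usual derivation of linking from intersection. Suppose that $J=J_1\dot\cup J_2$ witnesses intersection for $M_1$ and $M_2$, and put $Z=X\cup\cl_{M_1}(J_1)$. As $X$ and $Y$ are independent in $N$, so are $X\cup J$ and $Y\cup J$. In particular $Z$ avoids $J_2$. So $X\cup J_1$ is a base of $N|Z$ and $Y\cup J_2$ is a base of $N\backslash Z$. Extend $X\cup J$ to a base $s\se X\cup Y\cup J$ of $N$. Then $|Y\sm s|=\kappa_N(Z)=\infty$. In $N'=(N/J)|(X\cup Y)$, the sets $X$ and $Y$ are independent and $s\sm J$ is a base. So $\kappa_{N'}(X)=|Y\sm s|=\infty$, contrary to Lemma~\ref{nolink}.
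\end{proof}

\section{Outlook}\label{outlook}

For connected $M$, Theorems~\ref{main} and~\ref{exist} identify the tame $M$-matroids with a family of sets of ends that contains all Borel sets. When there are uncountably many ends, we have not shown that this partial order is a lattice.

\begin{oque}
If $M_\Psi$ and $M_{\Psi'}$ exist, must $M_{\Psi\cup\Psi'}$ exist?
\end{oque}

Corollary~\ref{same} holds for all $M$-matroids, whereas our proof of Corollary~\ref{minors} relies on tameness. So it answers~\cite[Problem 4.1]{problems} only in the tame case.

\begin{oque}
Can an $M$-matroid that is not tame have a finite minor which is not a minor of $M\fin$?
\end{oque}

The matroids $N_\Phi$ still look like $\Psi$-matroids, but their points at infinity form an interval, which separations of finite order cannot divide. Local finiteness is one way to exclude this. The reconstruction theorem of~\cite{BC:ubiquity}, which allows arbitrary tame 3-connected pieces and is not a special case of Theorem~\ref{main}, suggests that restrictions on the finite minors might be another.

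\begin{oque}
Can a circuit and a cocircuit of a tame matroid have a common end in their closures if all finite minors of the matroid are regular?
\end{oque}

\begin{thebibliography}{99}

\bibitem{BC:games}
N.~Bowler and J.~Carmesin.
Infinite matroids and determinacy of games.
arXiv:1301.5980.

\bibitem{BC:ubiquity}
N.~Bowler and J.~Carmesin.
The ubiquity of Psi-matroids.
arXiv:1304.6973.

\bibitem{BC:trees}
N.~Bowler and J.~Carmesin.
Infinite trees of matroids.
arXiv:1409.6627.

\bibitem{BCP}
N.~Bowler, J.~Carmesin and L.~Postle.
Reconstruction of infinite matroids from their 3-connected minors.
arXiv:1606.04235.

\bibitem{axioms}
H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan.
Axioms for infinite matroids.
{\em Adv. Math.} 239 (2013), 18--46.

\bibitem{BW}
H.~Bruhn and P.~Wollan.
Finite connectivity in infinite matroids.
{\em European J. Combin.} 33 (2012). arXiv:1101.5621.

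\bibitem{Diestel}
R.~Diestel.
{\em Graph Theory}, 4th edition. Springer, 2010.

\bibitem{Joo}
A.~Jo\'o.
Proof of Nash-Williams' intersection conjecture for countable matroids.
{\em Adv. Math.} 380 (2021), 107608.

\bibitem{Kechris}
A.~S. Kechris.
{\em Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Blackwell}
D.~A. Martin.
The determinacy of Blackwell games.
{\em J. Symbolic Logic} 63 (1998), 1565--1581.

\bibitem{problems}
Open problems about infinite matroids, days IV and V.
Problem lists, Universit\"at Hamburg.
\url{https://www.math.uni-hamburg.de/home/bowler/OP4.pdf} and
\url{https://www.math.uni-hamburg.de/home/bowler/OP5.pdf}.

\bibitem{OpenAI}
OpenAI.
A counterexample to the infinite matroid packing/covering conjecture.
Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{Oxley}
J.~Oxley.
{\em Matroid Theory}, 2nd edition. Oxford University Press, 2011.

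\bibitem{ST}
N.~L.~D. Sintiari and N.~Trotignon.
(Theta, triangle)-free and (even hole, $K_4$)-free graphs. Part 1: Layered wheels.
arXiv:1906.10998.

\end{thebibliography}

\end{document}
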